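\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NE}{\mathrm{ne}_2}
\newcommand{\SE}{\mathrm{se}_2}
\newcommand{\cro}{\mathrm{cros}}
\newcommand{\nest}{\mathrm{nest}}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Ascents and descents in fillings of arbitrary shapes]
{A convex order between ascents and descents\\ in fillings of arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasraoui proved that ascents and descents have a symmetric joint
distribution over the $01$-fillings of a moon polyomino with at most one
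$1$ in each column. We show that this is an equality case of an
inequality: descents are dominated by ascents in the convex order. We
determine all shapes on which the inequality holds; they include every
skew shape. For chains whose four corners lie in the shape, and weighted
fillings with arbitrary row and column sums, we characterize domination,
equidistribution and symmetry by forbidden $3\times3$ patterns.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find what replaces the symmetry between
increasing and decreasing chains of length two when a moon polyomino is
replaced by an arbitrary set of cells.

Two arcs $(i,j)$ and $(i',j')$ of a graph on $[n]=\{1,\dots,n\}$ form a
\emph{$2$-crossing} if $i<i'<j<j'$, and a \emph{$2$-nesting} if
$i<i'<j'<j$. Let $\cro_2$ and $\nest_2$ count such pairs. De
Sainte-Catherine~\cite{Sai} found that these statistics are
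equidistributed on matchings. The stronger identity
\begin{equation}\label{eq:classical}
\sum_{\pi}p^{\cro_2(\pi)}q^{\nest_2(\pi)}
=\sum_{\pi}p^{\nest_2(\pi)}q^{\cro_2(\pi)}
\end{equation}
is due to Klazar and Noy for matchings~\cite{Kl}, to Kasraoui and Zeng
for set partitions~\cite{KZ}, and to Chen, Wu and Yan for linked
partitions~\cite{CWY}.

When a graph is recorded as a $01$-filling of a triangle, these pairs of
arcs become north-east and south-east chains of length two, called
ascents and descents. Write $\NE$ and $\SE$ for their numbers.
Kasraoui~\cite[Theorems~2.1 and~2.2]{Ka} unified the above results. He
proved that $(\NE,\SE)$ is symmetrically distributed over the fillings of
a moon polyomino with at most one $1$ in each column, and he gave a
product formula when the row and column sums are prescribed. Further
statistics on moon polyominoes with the same distribution were found
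in~\cite{CWYZ,WY}. Phillipson, Yan and Yeh~\cite{PYY} extended the
symmetry to layer polyominoes, requiring only the four corners of a chain
to lie in the shape, and showed that the distribution is invariant under
permutations of the rows.

All these results assume that any two rows of the shape are comparable
under inclusion. Without this assumption the symmetry can fail: on the
$3\times3$ square with its north-west and south-east cells removed, the
fillings with one $1$ in each row and column have generating function
$p^2+2q$ \cite[Section~6]{Ka}. Here $\NE$ takes the values $2,0,0$ and
$\SE$ the values $0,1,1$. The means agree, and $\NE$ is the more spread
out. We will see that this comparison holds on every skew shape, and on a
larger class of shapes that we describe exactly. For skew shapes, one
consequence was already known: at least as many transversals have no
ascent as have no descent. This is due to Jel\'inek and to Burstein and
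Pantone; see~\cite[Section~2]{JK}.

\section{The main results}\label{sec:main}

A \emph{shape} is any finite set $T$ of cells $(x,y)\in\mathbb Z^2$.
Columns $x$ are numbered from left to right and rows $y$ from bottom to
top. A shape is \emph{convex} if all its rows and columns are intervals,
and \emph{intersection free} if its rows, viewed as sets of column
indices, form a chain under inclusion. A \emph{moon polyomino} has both
properties. A \emph{skew shape} is a shape which, whenever it contains
two cells one of which is weakly south-east of the other, contains the
whole rectangle between them.

A \emph{grid} is a product $X\times Y$ of finite sets of integers, not
necessarily consecutive, and a \emph{box} is a $2\times2$ grid. Two cells
in different rows and columns \emph{span} a box. There are two
conventions for calling a box \emph{admissible}:
\begin{itemize}
\item the \emph{rectangle convention}~\cite{Ka}: the smallest rectangle
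containing the box lies in $T$;
\item the \emph{corner convention}~\cite{PYY}: the four cells of the box
lie in $T$.
\end{itemize}
They agree on convex shapes. We identify a $01$-filling $F$ of $T$ with
its set of $1$'s. Two $1$'s spanning an admissible box form an
\emph{ascent} if one is north-east of the other, and a \emph{descent}
otherwise. Their numbers are $\NE(F)$ and $\SE(F)$.

Let $\N^c(T)$ and $\N^r(T)$ be the sets of $01$-fillings with at most one
$1$ in each column and in each row, respectively, and let $\N(T)$ be
their intersection. In such a filling we can \emph{switch} an ascent or a
descent, by moving its two $1$'s to the other two cells of its box. A
\emph{closed family} is a subset $\B$ of $\N^c(T)$ or of $\N^r(T)$ that
is stable under switches. Put
\[
G_\B(p,q)=\sum_{F\in\B}p^{\NE(F)}q^{\SE(F)}.
\]
Switches preserve row and column sums. Hence $\N^c(T)$, $\N^r(T)$,
$\N(T)$ and all their refinements in~\cite{Ka} are closed. We will use
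two of these: $\N^c(T,\mathbf m;A)$ consists of the fillings in $\N^c(T)$
with row sums $\mathbf m$ and set of empty columns $A$, and $\N(T;A,B)$
consists of those in $\N(T)$ with empty columns $A$ and empty rows $B$.

Let $X$ and $Y$ be statistics with values in $\NN=\{0,1,\dots\}$ on
finite sets of the same size. We write $X\preceq Y$ if
$\sum\varphi(X)\le\sum\varphi(Y)$ for every convex function $\varphi$.
This is the \emph{convex order}. Put $x_+=\max(x,0)$. On a finite
interval of $\NN$, a convex function is an affine function plus a
nonnegative combination of the functions $(k-x)_+$. So $X\preceq Y$ means
that
\begin{equation}\label{eq:cx}
\sum X=\sum Y\qquad\text{and}\qquad
\sum(k-X)_+\le\sum(k-Y)_+\quad\text{for all }k\ge1.
\end{equation}
Since $(k-x)_+$ is the coefficient of $q^{k-1}$ in $q^x/(1-q)^2$, this is
also equivalent to
\begin{equation}\label{eq:cx2}
\sum q^Y-\sum q^X\in(q-1)^2\,\NN[q].
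\end{equation}
If $X\preceq Y$ and $Y\preceq X$, then $X$ and $Y$ are equidistributed.

A \emph{transversal} of a square grid is a set with one cell in each of
its rows and columns. We write it as a permutation $\pi$, whose cell in
the $i$-th column lies in the $\pi(i)$-th row. A \emph{dent} of $T$ is a
$3\times3$ grid containing exactly two admissible boxes; the name is
adapted from~\cite{JK}. By Lemma~\ref{lem:local}, a dent has a unique
transversal $\{u,v,w\}$, its \emph{spine}, such that the two boxes are
spanned by $u,v$ and by $u,w$. The dent is \emph{rising}, \emph{falling}
or \emph{mixed} according as its spine has two ascents, two descents or
one of each. A \emph{ring} is a $3\times3$ grid whose admissible boxes
are exactly those that avoid its central cell. In the examples below,
$\bullet$ marks the spine, $\circ$ the other cells of $T$, and $\cdot$
the cells outside $T$.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
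\begin{matrix}\cdot&\circ&\bullet\\ \circ&\bullet&\circ\\ \bullet&\circ&\cdot\end{matrix}&
\begin{matrix}\bullet&\circ&\cdot\\ \circ&\bullet&\circ\\ \cdot&\circ&\bullet\end{matrix}&
\begin{matrix}\bullet&\circ&\circ\\ \circ&\bullet&\cdot\\ \circ&\cdot&\bullet\end{matrix}&
\begin{matrix}\circ&\bullet&\circ\\ \cdot&\circ&\bullet\\ \bullet&\circ&\cdot\end{matrix}&
\begin{matrix}\circ&\circ&\circ\\ \circ&\cdot&\circ\\ \circ&\circ&\circ\end{matrix}\\[4ex]
\text{rising}&\text{falling}&\text{falling}&\text{mixed}&\text{ring}
\end{array}
\]
In the corner convention, a dent is a grid with exactly two cells outside
$T$, lying in different rows and columns, and a ring is a grid with only
its centre outside $T$. In the rectangle convention there are no rings
and no mixed dents, and every spine is $123$ or $321$
(Lemma~\ref{lem:rect}).

Let $D(\B)$ be the number of pairs consisting of a filling $F\in\B$ and a
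dent whose spine is contained in $F$. Our first result is in the setting
of~\cite{Ka}.

\begin{thm}\label{thm:joint}
Use the rectangle convention, and let $T$ be any shape with no falling
dent. For every closed family $\B$ there are $U,V\in\NN[p,q]$ with
$U(1,1)=V(1,1)=D(\B)$ such that
\begin{equation}\label{eq:joint}
G_\B(p,q)-G_\B(q,p)=(p-q)\bigl((p-1)\,U(p,q)+(q-1)\,V(p,q)\bigr).
\end{equation}
In particular $\SE\preceq\NE$ on $\B$, and
\begin{equation}\label{eq:var}
\sum_{F\in\B}\NE(F)^2-\sum_{F\in\B}\SE(F)^2=2D(\B).
\end{equation}
Conversely, if a shape $T$ has a falling dent, then $\SE\preceq\NE$ fails
on some $\N(T;A,B)$.
\end{thm}

Thus, when $T$ has no falling dent, $G_\B(p,q)\ge G_\B(q,p)$ for
$p\ge q\ge1$ and for $0\le p\le q\le1$, and $G_\B$ is symmetric if and
only if $D(\B)=0$. A moon polyomino has no dent, since a dent of a convex
shape gives two incomparable rows. We therefore recover Kasraoui's
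symmetry theorem. The theorem also applies to every skew shape: there the
outer cells of a spine $321$ would span a third admissible box, so there
is no falling dent.

The inequality $\SE\preceq\NE$ is a special case of an extremal property
of $\SE$. The \emph{switch graph} of $\B$ joins two fillings when they
differ by one switch. For a linear order $\lhd$ on the vertices of a
graph, let $d_\lhd(F)$ be the number of neighbours of $F$ that precede
it. Define the \emph{height} of a filling $F$ to be
$-\sum_{(x,y)\in F}xy$. Switching a descent lowers the height, and
switching an ascent raises it. So if $<$ orders $\B$ by increasing
height, with ties broken arbitrarily, then
\begin{equation}\label{eq:height}
\SE=d_<\qquad\text{and}\qquad\NE=d_>.
\end{equation}

\begin{thm}\label{thm:extremal}
For any shape $T$, in either convention, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has no falling dent and no ring.
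\item[(b)] $\SE\preceq d_\lhd$ for every closed family $\B$ and every
linear order $\lhd$ on $\B$.
\end{enumerate}
\end{thm}

The next three statements use the corner convention. Note that a shape
whose rows are intervals, or whose columns are intervals, has no ring.

\begin{cor}\label{cor:corner}
Let $T$ be a shape with no ring.
\begin{enumerate}
\item[(a)] $\SE\preceq\NE$ on every closed family if and only if $T$ has
no falling dent.
\item[(b)] $\SE$ and $\NE$ are equidistributed on every closed family if
and only if $T$ has no rising and no falling dent.
\item[(c)] If $T$ has no dent, then $G_\B$ is symmetric for every closed
family $\B$.
\end{enumerate}
\end{cor}

Put $[n]=(p^n-q^n)/(p-q)$, $[n]!=[1][2]\cdots[n]$ and
$\gauss nk=[n]!/([k]!\,[n-k]!)$.

\begin{cor}\label{cor:perm}
\textup{(a)} Let $T$ have no falling dent and no ring. Let $T^*$ and
$\B^*$ be obtained from $T$ and a closed family $\B$ by permuting rows and
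columns arbitrarily. Then $\SE|_\B\preceq\SE|_{\B^*}$. The two
distributions are equal if $T^*$ also has no falling dent and no ring.

\textup{(b)} Let $T$ be intersection free, and list its rows as
$R_1\subseteq\dots\subseteq R_s$. Write $m_i$ for the prescribed sum of
$R_i$. The formula
\begin{equation}\label{eq:product}
G_{\N^c(T,\mathbf m;A)}(p,q)
=\prod_{i=1}^s\gauss{|R_i\setminus A|-m_1-\dots-m_{i-1}}{m_i}
\end{equation}
holds for every nonempty $\N^c(T,\mathbf m;A)$ if and only if $T$ has no
ring.
\end{cor}

A layer polyomino is intersection free and its rows are intervals, so it
has no dent and no ring. These corollaries therefore contain the symmetry
and the row invariance proved in~\cite{PYY}.

Finally we remove the restriction on the fillings. For $M:T\to\NN$, let
$\NE(M)$ and $\SE(M)$ be the sums of $M(u)M(v)$ over the pairs of cells
$\{u,v\}$ in the position of an ascent and of a descent, respectively.
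For nonnegative integer vectors $\mathbf r=(r_y)$ and $\mathbf c=(c_x)$
put
\begin{equation}\label{eq:Z}
Z_{\mathbf r,\mathbf c}(p,q)=\prod_y[r_y]!\,\prod_x[c_x]!\;
\sum_M\frac{p^{\NE(M)}q^{\SE(M)}}{\prod_{u\in T}[M(u)]!},
\end{equation}
where $M$ runs over the fillings with row sums $\mathbf r$ and column
sums $\mathbf c$.

\begin{thm}\label{thm:margins}
Let $T$ be any shape.
\begin{enumerate}
\item[(a)] $Z_{\mathbf r,\mathbf c}(q,1)-Z_{\mathbf r,\mathbf c}(1,q)
\in(q-1)^2\,\NN[q]$ for all $\mathbf r,\mathbf c$ if and only if $T$ has
no ring and no falling dent.
\item[(b)] $Z_{\mathbf r,\mathbf c}(q,1)=Z_{\mathbf r,\mathbf c}(1,q)$
for all $\mathbf r,\mathbf c$ if and only if $T$ has no ring, no falling
dent and no rising dent.
\item[(c)] $Z_{\mathbf r,\mathbf c}(p,q)=Z_{\mathbf r,\mathbf c}(q,p)$
for all $\mathbf r,\mathbf c$ if and only if $T$ has no ring and no dent.
\end{enumerate}
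\end{thm}

If $\min(c_x,r_y)\le1$ for every cell $(x,y)\in T$, then every $M$
in~\eqref{eq:Z} is a $01$-filling and the denominators equal $1$. The
identities in (b) and (c) then hold without weights. This allows some
rows and some columns to have several $1$'s at the same time, so it
enlarges the class of fillings in~\cite{Ka} even for moon polyominoes.

Section~\ref{sec:arcs} applies Theorem~\ref{thm:joint} to graphs.
Theorems~\ref{thm:joint}, \ref{thm:extremal} and~\ref{thm:margins} are
proved in Sections~\ref{sec:joint}, \ref{sec:extremal}
and~\ref{sec:margins}. Section~\ref{sec:end} treats Weyl groups and the
limits of the results.

Here are two illustrations. Let $T=\{(x,y)\in[4]^2:|x-y|\le1\}$, and let
$\B$ consist of its five transversals:
\[
\begin{array}{c|ccccc}
F&1234&2134&1243&1324&2143\\ \hline
(\NE,\SE)&(3,0)&(1,1)&(1,1)&(0,1)&(0,2)
\end{array}
\]
Only $1234$ contains spines, and $D(\B)=2$. Indeed
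\[
G_\B(p,q)-G_\B(q,p)=(p-q)\bigl((p-1)(p+q)+(q-1)(1+q)\bigr).
\]
Next take, in the corner convention, the shape with rows $\{1,2,3\}$,
$\{1,2,3\}$, $\{3,4\}$, $\{1,2,3,4\}$ from bottom to top. All its dents
are mixed. Its transversals have generating function
$(p+q)(p+pq+q^2+p^2q)$. This is not symmetric, although $\NE$ and $\SE$
both have generating function $(1+q)^3$.

\section{Crossings and nestings in linked partitions, set partitions and
matchings with short arcs}\label{sec:arcs}

Fix $d\ge1$, and consider simple graphs on $[n]$ all of whose arcs
$(i,j)$ have length $j-i\le d$. Let $\cro_2^{\,d}$ count the
$2$-crossings $i<i'<j<j'$ with $j'-i\le d$. Let $\tau_d$ count the
triples of arcs $(i_1,j_1),(i_2,j_2),(i_3,j_3)$ such that
\[
i_1<i_2<j_1\le i_3<j_2<j_3\qquad\text{and}\qquad
\max(j_2-i_1,\,j_3-i_2)\le d<j_3-i_1.
\]
As in~\cite[Section~3]{Ka}, linked partitions are the graphs whose right
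endpoints are distinct, and set partitions are those whose left endpoints
are distinct as well.

\begin{cor}
Let $\B$ be the set of linked partitions, of set partitions, or of
matchings of $[n]$ with arcs of length at most $d$. The multisets of left
and right endpoints may also be prescribed. Then
$\sum_{\pi\in\B}p^{\cro_2^{\,d}(\pi)}q^{\nest_2(\pi)}$
satisfies~\eqref{eq:joint}, with $D(\B)=\sum_{\pi\in\B}\tau_d(\pi)$. In
particular $\nest_2\preceq\cro_2^{\,d}$ on $\B$.
\end{cor}

\begin{proof}
Record the arc $(i,j)$ as a $1$ in the cell $(i,j)$ of the skew shape
$\{(i,j)\in[n]^2:1\le j-i\le d\}$. Then $\B$ is a closed family. A box
$\{i<i'\}\times\{j<j'\}$ is admissible exactly when $i'<j$ and
$j'-i\le d$. Hence $\NE=\cro_2^{\,d}$ and $\SE=\nest_2$. The shape is
convex, so a grid $\{i_1<i_2<i_3\}\times\{j_1<j_2<j_3\}$ is a rising dent
exactly when $(i_1,j_3)$ and $(i_3,j_1)$ are its only cells outside the
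shape. These are the conditions defining $\tau_d$. Apply
Theorem~\ref{thm:joint}.
\end{proof}

For $d\ge n-1$ we have $\tau_d=0$, and we obtain~\eqref{eq:classical}.
Also $\tau_d=0$ for $d\le2$. For $3\le d\le n-2$ the arcs $(1,3)$,
$(2,d+1)$, $(3,d+2)$ show that, over all set partitions with arcs of
length at most $d$, the variance of $\cro_2^{\,d}$ strictly exceeds that
of $\nest_2$.

\section{Proof of Theorem~\ref{thm:joint}}\label{sec:joint}

The reflection $(x,y)\mapsto(y,x)$ preserves ascents, descents, rings and
the three types of dents. In the proofs we may therefore assume that a
given closed family lies in $\N^c(T)$.

\subsection{Preliminaries}
The first two lemmas hold in both conventions.

\begin{lem}\label{lem:glue}
\textup{(i)} If two of the three boxes of a $2\times3$ or $3\times2$ grid
are admissible, so is the third.

\textup{(ii)} If the three boxes spanned by the pairs in a transversal of
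a $3\times3$ grid are admissible, so are all boxes of the grid.
\end{lem}

\begin{proof}
It suffices to see that the given boxes cover the grid, and that their
rectangles cover the smallest rectangle containing the grid. This is
clear in (i). In (ii), let the transversal consist of the cells
$(x_i,y_i)$, $i=1,2,3$. For $i\ne j$, the box spanned by the $i$-th and
$j$-th cells contains $(x_i,y_i)$ and $(x_i,y_j)$. If $(x,y)$ is in the
smallest rectangle containing the grid, then $x$ lies weakly between
$x_i$ and $x_j$ for at least two of the three pairs $\{i,j\}$. The same
holds for $y$, so some pair works for both.
\end{proof}

For a $3\times3$ grid $\Lambda$, let $K(\Lambda)$ be the graph on its six
transversals, contained in $T$ or not, in which two transversals are
adjacent if they differ by a switch in an admissible box.

\begin{lem}\label{lem:local}
One of the following holds.
\begin{enumerate}
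\item Every vertex of $K(\Lambda)$ has degree at most $1$.
\item $\Lambda$ is a dent, and $K(\Lambda)$ consists of a path with two
edges and three isolated vertices. The middle vertex of the path is the
spine.
\item The admissible boxes are those avoiding some cell $z$. The four
transversals avoiding $z$ form a $4$-cycle, and the only other edge joins
the two transversals containing $z$.
\item All boxes are admissible, and $K(\Lambda)$ is the complete
bipartite graph between the even and the odd permutations.
\end{enumerate}
In particular, adjacent vertices have equal degrees unless $\Lambda$ is a
dent.
\end{lem}

\begin{proof}
Let $E$ be the set of cells $z\in\Lambda$ such that deleting the row and
column of $z$ leaves an admissible box. Each $z\in E$ gives one edge of
$K(\Lambda)$, joining the two transversals through $z$. These are all the
edges, so a transversal $\pi$ has degree $|\pi\cap E|$. By
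Lemma~\ref{lem:glue}, a line (row or column) of $\Lambda$ that meets $E$
twice lies in $E$, and $E=\Lambda$ if $E$ contains a transversal.

If $E$ contains no line, it therefore has at most two cells, and they lie
in different rows and columns. We get (1) if $|E|\le1$. We get (2) if
$|E|=2$, since exactly one transversal contains both cells.

Suppose that $E$ contains a row; the case of a column is the same. Each
column either lies in $E$ or meets $E$ only in that row. If no column
lies in $E$, we get (1). If exactly one does, then $E$ is the union of
the row and the column through some cell $z$, which gives (3). If two do,
then every row meets $E$ twice, and we get (4).
\end{proof}

\begin{lem}\label{lem:rect}
In the rectangle convention there is no ring, and every dent is either
rising with spine $123$ or falling with spine $321$.
\end{lem}

\begin{proof}
If the box formed by the four corners of a $3\times3$ grid is admissible,
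then all its boxes are. So there is no ring. An admissible box using both
outer columns makes all three boxes in its two rows admissible, so it
cannot occur in a dent. The same holds for outer rows. Hence both
admissible boxes of a dent contain the centre. Their only common cell
belongs to the spine, which is therefore $123$ or $321$.
\end{proof}

Let $\B_\Lambda$ be the set of transversals of $\Lambda$ contained in
$T$. It is a family of the form $\N(T;A,B)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:small}
G_{\B_\Lambda}(p,q)=
\begin{cases}
q^2+2p+e&\text{if $\Lambda$ is a falling dent},\\
2p^2+2q^2&\text{if $\Lambda$ is a ring},
\end{cases}
\end{equation}
where $e$ is the number of isolated vertices in $\B_\Lambda$. For a ring,
$\B_\Lambda$ is the $4$-cycle joining $132$ and $213$ to $231$ and $312$.

\subsection{Reversing the order of the columns}
We pass from $\NE$ to $\SE$ one pair of columns at a time. The
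intermediate statistics are related to the mixed statistics
of~\cite{CWYZ}. The argument follows the wall-crossing proof that the
Betti numbers of a regular graph with an axial function are well
defined~\cite{GZ1}. Here each step leaves a remainder, which we compute.

Let $T$ have no falling dent and let $\B\subseteq\N^c(T)$ be closed. Let
$\sigma$ be a linear order on the columns. Give a pair of $1$'s spanning
an admissible box the weight $p$ if the column of the lower $1$ comes
first in $\sigma$, and the weight $q$ otherwise. All other pairs have
weight $1$. Let $G_\sigma$ be the sum over $F\in\B$ of the product of the
weights of the pairs in $F$. Then $G_\sigma=G_\B(p,q)$ for the natural
order, and $G_\sigma=G_\B(q,p)$ for its reverse.

Go from the natural order to its reverse by exchanging adjacent columns,
each pair exactly once. Consider the step $\sigma\to\sigma'$ that
exchanges $j<k$. It affects only the fillings with an ascent or a descent
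in the columns $j,k$. Switching matches these fillings in pairs $F,F'$,
where
\[
F\supseteq\{(j,a),(k,b)\},\qquad F'\supseteq\{(j,b),(k,a)\},\qquad a<b.
\]
Let $w$ and $w'$ be the products of the weights of all pairs in $F$ and
in $F'$ other than the displayed ones. They are the same for $\sigma$ and
$\sigma'$. The contribution of $F$ and $F'$ to $G_\sigma-G_{\sigma'}$ is
\begin{equation}\label{eq:step}
(pw+qw')-(qw+pw')=(p-q)(w-w').
\end{equation}

\begin{lem}\label{lem:ratio}
We have $w=p^\alpha q^\beta w'$ with $\alpha,\beta\ge0$, where
$\alpha+\beta$ is the number of $z\in F$ such that $\{(j,a),(k,b),z\}$ is
the spine of a dent.
\end{lem}

\begin{proof}
Let $z=(l,c)$ be any other $1$ of $F$, so that $l\notin\{j,k\}$. We
compare its contributions to $w$ and $w'$ through the two pairs it forms
with the moved $1$'s. Since $j$ and $k$ are adjacent in $\sigma$, the
weight of such a pair, when its box is admissible, depends only on
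whether the moved $1$ is above or below $z$.

Suppose that $a\le c\le b$. For $y\in\{a,b\}\setminus\{c\}$ the box
$\{j,k\}\times\{y,c\}$ is admissible, because we use the rectangle
convention. By Lemma~\ref{lem:glue}(i), $z$ spans an admissible box with
$(j,y)$ if and only if it does so with $(k,y)$. The two contributions are
therefore equal. Moreover, the three cells do not form a spine: either
two of them share a row, or their grid has three admissible boxes in the
columns $j,k$.

Suppose that $c<a$ or $c>b$, and let $\Lambda=\{j,k,l\}\times\{a,b,c\}$.
All the moved $1$'s are on the same side of $z$, so the admissible pairs
in question have one common weight $t\in\{p,q\}$. The contributions are
$t^{\delta-1}$ and $t^{\delta'-1}$, where $\delta$ and $\delta'$ are the
degrees of the adjacent vertices $F\cap\Lambda$ and $F'\cap\Lambda$ of
$K(\Lambda)$. If $\Lambda$ is not a dent, then $\delta=\delta'$. If it is
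a dent, one of these two vertices is the spine. By Lemma~\ref{lem:rect}
and our hypothesis, the spine has no descent. It is thus $F\cap\Lambda$,
and $\delta=\delta'+1$.
\end{proof}

\subsection{Proof of~\eqref{eq:joint} and of the remaining assertions}
By Lemma~\ref{lem:ratio},
\[
w-w'=(p-1)\,w'q^\beta\sum_{0\le i<\alpha}p^i
\;+\;(q-1)\,w'\sum_{0\le i<\beta}q^i .
\]
Summing~\eqref{eq:step} over all matched pairs and all steps
gives~\eqref{eq:joint} with $U,V\in\NN[p,q]$. Each ascent of each filling
occurs exactly once in this sum, and each spine has two ascents. Hence
$U(1,1)+V(1,1)=2D(\B)$. Evaluating~\eqref{eq:joint} at $(p,1)$ and at
$(1,p)$ gives
\[
G_\B(p,1)-G_\B(1,p)=(p-1)^2\,U(p,1)=(p-1)^2\,V(1,p).
\]
So $U(1,1)=V(1,1)=D(\B)$, and $\SE\preceq\NE$ by~\eqref{eq:cx2}. The
first two derivatives at $p=1$ give~\eqref{eq:var}.

Conversely, if $\Lambda$ is a falling dent, then~\eqref{eq:small} gives
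$G_{\B_\Lambda}(q,1)-G_{\B_\Lambda}(1,q)=-(q-1)^2$. Thus $\SE\preceq\NE$
fails on $\B_\Lambda$. \qed

\section{Proof of Theorem~\ref{thm:extremal} and its corollaries}
\label{sec:extremal}

We use the graph cohomology of Goresky, Kottwitz and
MacPherson~\cite{GKM}. The upper bound in Lemma~\ref{lem:count} is the
Morse inequality of that theory \cite{GZ1,BGH,Luo}, and a similar
dimension count appears in~\cite{HHQ}. The reduction to planes of labels
is modelled on a theorem of Guillemin and Zara for regular
graphs~\cite{GZ2}. The idea of minimizing a convex function of the
in-degrees over all acyclic orientations appears in Kalai's work on
simple polytopes~\cite{Kal}. Switch graphs need not be regular, and we
prove everything that we use.

\subsection{Perfect orders}
Let $S$ be a polynomial ring over $\mathbb R$. Consider a finite graph
whose edges are labelled by nonzero linear forms in $S$, the labels at
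each vertex being pairwise non-proportional. A \emph{spline of degree
$n$} assigns to each vertex $v$ a homogeneous polynomial $f(v)\in S$ of
degree $n$, possibly zero, so that $f(u)-f(v)$ is divisible by the label
of $uv$ for every edge $uv$. Call a linear order $<$ on the vertices
\emph{perfect} if for every vertex $v$ there is a spline $\xi_v$ of
degree $d_<(v)$ such that $\xi_v(v)\ne0$ and $\xi_v(u)=0$ for all $u<v$.

\begin{lem}\label{lem:count}
If $<$ is perfect, then $d_<\preceq d_\lhd$ for every linear order $\lhd$
on the vertices.
\end{lem}

\begin{proof}
Replace the variables of $S$ by generic linear forms in two variables.
The labels at each vertex remain nonzero and pairwise non-proportional,
and each $\xi_v(v)$ remains nonzero. So we may assume that $S$ has two
variables.

Fix $k\ge1$, and let $W_k$ be the vector space of splines of degree
$k-1$. Multiply each $\xi_v$ by the $(k-d_<(v))_+$ monomials of degree
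$k-1-d_<(v)$. The resulting splines are linearly independent, because a
combination $\sum P_v\xi_v$ is nonzero at the first $v$ with $P_v\ne0$.
Hence
\[
\dim W_k\ge\sum_v(k-d_<(v))_+ .
\]
On the other hand, if $f\in W_k$ vanishes at every $u\lhd v$, then $f(v)$
is divisible by a fixed product of $d_\lhd(v)$ pairwise coprime linear
forms. So $f(v)$ lies in a space of dimension $(k-d_\lhd(v))_+$. Imposing
the conditions $f(v)=0$ one at a time, in the order $\lhd$, we find
\[
\dim W_k\le\sum_v(k-d_\lhd(v))_+ .
\]
Both $\sum d_<$ and $\sum d_\lhd$ equal the number of edges,
so~\eqref{eq:cx} holds.
\end{proof}

\begin{lem}\label{lem:crt}
Let $L_1,\dots,L_n\in S$ be nonzero, pairwise non-proportional linear
forms, and let $f_1,\dots,f_n\in S$. Suppose that for every plane $H$
spanned by two of the $L_i$ there is $g_H\in S$ with
$g_H\equiv f_i\pmod{L_i}$ for all $L_i\in H$. Then there is $g\in S$ with
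$g\equiv f_i\pmod{L_i}$ for all $i$.
\end{lem}

\begin{proof}
This is trivial for $n\le1$. By induction, let $g'$ satisfy the first
$n-1$ congruences. For each of the planes $H$ that contain $L_n$, let
$P_H$ be the product of the $L_i\in H$ with $i<n$. Then $P_H$ divides
$g_H-g'$, so it divides $f_n-g'$ in the polynomial ring $S/(L_n)$. Two of
$L_1,\dots,L_{n-1}$ become proportional in this ring only if they belong
to the same $H$. The $P_H$ are thus pairwise coprime in $S/(L_n)$, and
\[
f_n-g'\equiv Q\,L_1\cdots L_{n-1}\pmod{L_n}
\]
for some $Q\in S$. Take $g=g'+Q\,L_1\cdots L_{n-1}$.
\end{proof}

\subsection{Splines on the switch graph}
Let $\B\subseteq\N^c(T)$ be closed, and let $S$ have one variable $t_j$
for each column $j$. Label a switch in the columns $j<k$ by $t_j-t_k$.
Different switches of a filling use different pairs of columns, so their
labels are not proportional. Let $<$ be the order in~\eqref{eq:height}.

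\begin{prop}\label{prop:perfect}
If $T$ has no falling dent and no ring, then $<$ is perfect.
\end{prop}

\begin{proof}
To construct $\xi_{F_0}$, assign $0$ to all fillings before $F_0$, and
assign to $F_0$ the product of the labels of its descents. It remains to
extend this one vertex at a time. So let $f$ be a spline on the subgraph
induced by the fillings before some $F$. Let $F_1,\dots,F_n$ be obtained
by switching the descents of $F$, and let $L_1,\dots,L_n$ be the
corresponding labels. We need $g\in S$ with $g\equiv f(F_i)\pmod{L_i}$
for all $i$. Its homogeneous component of the right degree then serves as
$f(F)$. By Lemma~\ref{lem:crt}, it suffices to solve the congruences with
$L_i\in H$, for each plane $H$ spanned by two of the $L_i$. Such a plane
contains two or three of them.

Note that along an edge of any $K(\Lambda)$, the permutation with more
inversions has the greater height.

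\smallskip\noindent\emph{Case 1: $H$ contains exactly two of the $L_i$,
say $L_1$ and $L_2$.}
It is enough to join $F_1$ to $F_2$ by a path whose vertices are lower
than $F$ and whose labels lie in $H$. For then
$f(F_1)-f(F_2)=Q_1L_1+Q_2L_2$ with $Q_1,Q_2\in S$, and we can take
$g_H=f(F_1)-Q_1L_1$.

If the two descents use four columns, take the path through the filling
in which both are switched. Otherwise they involve three $1$'s. If these
occupy only two rows, then $F_1$ and $F_2$ differ by a switch in the
third box of their grid, which is admissible by Lemma~\ref{lem:glue}(i).

Suppose that the three $1$'s form a transversal of a $3\times3$ grid
$\Lambda$. Keeping the other $1$'s fixed, we regard its component in
$K(\Lambda)$ as a subgraph of the switch graph. All its labels lie in
$H$. Since $F$ has two descents in $\Lambda$ and there is no falling
dent, we are in case (3) or (4) of Lemma~\ref{lem:local}.

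In case (4), $F$ is $231$ or $312$, and $\{F_1,F_2\}=\{132,213\}$. Take
the path through $123$.

In case (3), let $F'$ be the fourth vertex of the cycle. The path through
$F'$ works unless $F'$ is higher than both $F_1$ and $F_2$. Suppose that
it is. Then $F$ and $F'$, which have one parity, both have more
inversions than $F_1$ and $F_2$, which have the other. The even
permutations have $0,2,2$ inversions and the odd ones have $1,1,3$. This
forces $\{F,F'\}=\{231,312\}$ and $\{F_1,F_2\}=\{132,213\}$. The cell $z$
of Lemma~\ref{lem:local} then lies in both $123$ and $321$, so it is the
centre. Thus $\Lambda$ is a ring, a contradiction.

\smallskip\noindent\emph{Case 2: $H$ contains three of the $L_i$.}
Then three $1$'s of $F$ form three descents. They are the transversal
$321$ of a grid all of whose boxes are admissible, by
Lemma~\ref{lem:glue}(ii). The other five transversals give fillings in
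$\B$ lower than $F$. Put
\[
g_H=f(123)+f(231)+f(312)-f(132)-f(213).
\]
For each $L_i\in H$, the edges labelled $L_i$ match the three even
permutations with the three odd ones. Modulo $L_i$, the two negative
terms therefore cancel two of the positive terms. The remaining term
belongs to the partner of $321$, which is $F_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extremal}}
Statement (a) implies (b) by Proposition~\ref{prop:perfect},
Lemma~\ref{lem:count} and~\eqref{eq:height}. Conversely, let $\Lambda$ be
a falling dent or a ring. By~\eqref{eq:small}, the number of fillings in
$\B_\Lambda$ without descents exceeds the number of components of its
switch graph. But the vertices of any graph can be ordered so that
$d_\lhd$ vanishes only once on each component. For such an order,
\eqref{eq:cx} fails at $k=1$. \qed

\subsection{Proof of Corollary~\ref{cor:corner}}
Part (a) follows from Theorem~\ref{thm:extremal}, \eqref{eq:height}
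and~\eqref{eq:small}. Reflection in a vertical line exchanges ascents
with descents and rising dents with falling dents, and it preserves
rings. Applying (a) to $T$ and to its reflection gives (b).

For (c), we claim that a switch preserves $\NE+\SE$. It suffices to check
that each other $1$, say $z$, spans the same number of admissible boxes
with the two moved $1$'s before and after the switch. This follows from
Lemma~\ref{lem:glue}(i) if $z$ is in one of their rows, and from the last
sentence of Lemma~\ref{lem:local} otherwise. Each component of the switch
graph is a closed family. On it $\NE+\SE$ is constant, and $\NE$ and
$\SE$ are equidistributed by (b). Hence its generating function is
symmetric. \qed

\subsection{Proof of Corollary~\ref{cor:perm}}
In the corner convention, permuting rows and columns preserves admissible
boxes. It thus gives an isomorphism between the switch graphs of $\B$ and
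$\B^*$, under which $\SE|_{\B^*}$ becomes $d_\lhd$ for some order $\lhd$
on $\B$. Now (a) follows from Theorem~\ref{thm:extremal}, applied to $T$
and, for the last assertion, also to $T^*$.

For (b), permute the rows and columns of $T$ to obtain a Ferrers shape
$T^*$ with rows $R_1,\dots,R_s$ from top to bottom. For $T^*$,
formula~\eqref{eq:product} is Kasraoui's theorem
\cite[Theorem~2.2]{Ka}. Its right side is homogeneous, so the switch
graph is regular. Hence $\NE+\SE$ is the same constant for $T$ and for
$T^*$. Neither shape has a dent, and $T^*$ has no ring. If $T$ has no
ring, then (a) shows that the distributions of $\SE$ agree, and
\eqref{eq:product} follows. If $\Lambda$ is a ring of $T$, then for
$\B_\Lambda$ the left side of~\eqref{eq:product} is $2p^2+2q^2$, while
the right side is $(p+q)^2$. \qed

\section{Proof of Theorem~\ref{thm:margins}}\label{sec:margins}

We use the corner convention. We may assume that $\sum r_y=\sum c_x=n$,
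since otherwise $Z_{\mathbf r,\mathbf c}=0$. Replace each row $y$ of $T$
by $r_y$ consecutive copies, and each column $x$ by $c_x$ consecutive
copies. This gives a shape $\widehat T\subseteq[n]^2$, in which each cell
of $T$ has become a block of cells. The transversals of $[n]^2$ contained
in $\widehat T$ form a closed family $\widehat\B$.

\begin{lem}\label{lem:dilate}
We have $Z_{\mathbf r,\mathbf c}=G_{\widehat\B}$.
\end{lem}

\begin{proof}
Consider the transversals with $M(u)$ ones in the block of each $u\in T$.
Such a transversal amounts to three independent choices:
\begin{itemize}
\item for each column $x$, a word with $M(x,y)$ letters $y$, recording
the block used by each copy of $x$;
\item a similar word for each row $y$;
\item for each $u\in T$, a permutation of size $M(u)$, describing the
$1$'s inside its block.
\end{itemize}
The pairs of $1$'s coming from different rows and different columns of
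$T$ contribute $p^{\NE(M)}q^{\SE(M)}$. Every other pair spans an
admissible box, and it is an ascent or a descent according as it is an
increasing or a decreasing pair in the corresponding word or permutation.
By MacMahon's formula, the words with letter multiplicities
$m_1,m_2,\dots$ have generating function $[\sum m_i]!/\prod[m_i]!$ with
respect to increasing and decreasing pairs. Put $\Pi=\prod_u[M(u)]!$. The
three choices contribute $\prod_x[c_x]!/\Pi$, $\prod_y[r_y]!/\Pi$ and
$\Pi$. Summing over $M$ gives~\eqref{eq:Z}.
\end{proof}

\subsection{The conditions are sufficient}
In a dent or a ring, consecutive rows of the grid meet the shape in
different sets of columns, and likewise for consecutive columns. A dent
or a ring of $\widehat T$ therefore comes from three different rows and
three different columns of $T$, where it gives a configuration of the
same type. So $\widehat T$ inherits the hypotheses on $T$. The three
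conclusions follow from Lemma~\ref{lem:dilate},
Corollary~\ref{cor:corner} and~\eqref{eq:cx2}.

\subsection{The conditions are necessary}
Let $\Lambda$ be a dent or a ring, and give the sum $0$ to all rows and
columns that do not meet it. We write $Z$ for $Z_{\mathbf r,\mathbf c}$.

If $\Lambda$ is a falling dent, give its rows and columns the sum $1$.
Then $Z(q,1)-Z(1,q)=-(q-1)^2$ by~\eqref{eq:small}, so all three
properties fail. For a rising dent the difference is $(q-1)^2$, and the
properties in (b) and (c) fail.

If $\Lambda$ is a ring, give its rows and its columns the sums $1,1,2$,
in this order. Then $\widehat T=[4]^2\setminus\{(2,2)\}$. In each
transversal, the only pair that does not span an admissible box consists
of the $1$'s in row $2$ and in column $2$. So $2134$ and $1324$ have no
descent. A transversal without ascents has at most one increasing pair,
so it is one of $4321$, $3421$, $4312$, $4231$. The second and third have
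an ascent, and the fourth is not contained in $\widehat T$. Thus
$Z(q,1)-Z(1,q)$ has a negative constant term, and all three properties
fail.

Finally let $\Lambda$ be a mixed dent with spine $\{u,v,w\}$, where $u,v$
form the ascent and $u,w$ form the descent. Give the row and the column
of $v$ the sum $2$, and the other lines of $\Lambda$ the sum $1$. A
filling $M$ is determined by the position of the $1$ in the row of $u$,
so there are three:
\begin{itemize}
\item $M(v)=2$ and $M(u)=M(w)=1$, with $(\NE,\SE)=(2,1)$;
\item $M(v)=M(w)=1$, with $1$'s in the two other cells of the box spanned
by $u,v$, and $(\NE,\SE)=(0,1)$;
\item $M(v)=2$, with $1$'s in the two other cells of the box spanned by
$u,w$, and $(\NE,\SE)=(1,0)$.
\end{itemize}
Hence
\[
Z(p,q)=[2]^2\Bigl(\frac{p^2q}{[2]}+q+\frac p{[2]}\Bigr)
=(p+q)(p+pq+q^2+p^2q),
\]
which is not symmetric. So the property in (c) fails. \qed

\section{Concluding remarks}\label{sec:end}

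Kasraoui~\cite[Proposition~6.1]{Ka} showed that symmetry fails over the
set of all $01$-fillings of a triangle. The convex order fails there too.
In the shape $\{(x,y):x,y\ge1,\ x+y\le5\}$, the five possible descents
form a $5$-cycle on the cells. The five possible ascents form a tree with
three legs, of lengths $1,2,2$. Summing over all $2^{10}$ fillings gives
\begin{align*}
\sum_Fq^{\SE(F)}&=32\,(11+10q+5q^2+5q^3+q^5),\\
\sum_Fq^{\NE(F)}&=16\,(22+20q+11q^2+7q^3+3q^4+q^5).
\end{align*}
The difference is $16q^2(q-1)^3$. By~\eqref{eq:cx2}, neither statistic
dominates the other.

The switch graph on the transversals of a square is the Bruhat graph of
the symmetric group, and $\SE$ is the length function. In this form the
inequality extends to all Weyl groups.

\begin{prop}
Let $I$ be a finite lower order ideal in the Bruhat order of a finite or
affine Weyl group $W$, with length function $\ell$. Join $v,w\in I$ when
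$wv^{-1}$ is a reflection. Then $\ell\preceq d_\lhd$ for every linear
order $\lhd$ on $I$. In particular, $\ell$ is dominated in the convex
order by the statistic that counts the reflections $t$ with $w<tw\in I$.
\end{prop}

\begin{proof}
Label the edge joining $v$ and $s_\beta v$ by the positive real root
$\beta$. Order $I$ by increasing length. Since $I$ is an ideal, $w$ has
exactly $\ell(w)$ earlier neighbours. We use the functions $\xi^w$,
$w\in W$, of Kostant and Kumar~\cite{KK}; see also~\cite{Bi} and
\cite[Chapter~XI]{Ku}. Their values $\xi^w(v)$ are homogeneous
polynomials of degree $\ell(w)$ in the simple roots. Moreover
$\xi^w(v)=0$ unless $w\le v$, we have $\xi^w(w)\ne0$, and $\beta$ divides
$\xi^w(v)-\xi^w(s_\beta v)$. Their restrictions to $I$ show that the
order is perfect, and Lemma~\ref{lem:count} applies.
\end{proof}

Two questions about the corner convention remain. First,
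Theorem~\ref{thm:margins} tests all row and column sums. If one tests
only closed families, some rings and mixed dents do no harm, as the
symmetric polynomial $2p^2+2q^2$ in~\eqref{eq:small} illustrates. We have
not classified these exceptions. Second, our proof of~\eqref{eq:joint}
uses the rectangle convention. Does it hold in the corner convention for
every shape without rings all of whose dents are rising?

\end{document}
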